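\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
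\newcommand{\fy}{\mathfrak y}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\ta}{\widetilde{\mathfrak a}}
\newcommand{\Rp}{R_{\mathrm{perf}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\height}{ht}

\begin{document}

\title[Uniform approximation on klt and $F$-regular singularities]{Uniform approximation of valuation ideals and symbolic powers on log terminal and $F$-regular singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $R$ is the coordinate ring of an affine variety of klt type in characteristic zero, or an $F$-finite strongly $F$-regular domain in characteristic $p>0$. We show that every filtration of $R$ which contains its own asymptotic multiplier (or test) ideals, after a shift, is multiplicative up to a bounded shift. This extends the uniform approximation theorem of Ein--Lazarsfeld--Smith for Abhyankar valuation ideals to these singular rings, with no Jacobian correction. We also obtain a constant $C$ such that $I^{(m+n+C)}\subseteq I^{(m)}I^{(n)}$ for all ideals $I$ and all $m,n$, as is known in regular rings.
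\end{abstract}
\maketitle

\section{Introduction}

The subadditivity of multiplier ideals \cite{DEL} is the source of two uniformity theorems of Ein, Lazarsfeld and Smith on a smooth complex variety. The first \cite{ELS01} concerns a radical ideal $I$ whose components have codimension at most $h$. The second \cite{ELS03} concerns the ideals $\fa_\lambda=\{f\mid \nu(f)\geq\lambda\}$ of a real Abhyankar valuation $\nu$. They assert that
\begin{equation}\label{eq.ELS}
 I^{(l(m+h-1))}\subseteq \big(I^{(m)}\big)^l
 \qquad\text{and}\qquad
 \fa_{l\lambda}\subseteq \fa_{\lambda-e}^{\,l},
\end{equation}
where $e$ depends only on $\nu$. These filtrations need not be finitely generated, yet each is approximated by the powers of any one of its terms, with an error in the index that stays bounded. The first containment is now known in all regular rings \cite{HH02,MS,Mur}, together with a refinement for products of different symbolic powers \cite{Joh}. The second was extended by Datta to regular centers in positive and mixed characteristic, see \cite{Dat} and \cite[Appendix A]{BMP}.

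Subadditivity fails in the presence of singularities, even log terminal ones \cite{TW}, and two kinds of substitutes for \eqref{eq.ELS} have been developed. One may multiply the left sides by roughly the $l$th power of the Jacobian ideal, see \cite{HH02,Tak} and \cite[Theorem 7.2]{Blu}. In general this factor cannot be traded for a shift of the index. For instance, if $\nu$ is centered at a closed point and the singular locus has positive dimension, then no $\fa_\lambda$ lies in the Jacobian ideal. Alternatively, one may ask only for the uniform symbolic topology property $I^{(Cl)}\subseteq I^l$, which is the case $m=1$. This was proved for isolated singularities in \cite{HKV}, for diagonally $F$-regular rings (which retain a form of subadditivity) in \cite{CRS}, and for a class including all $F$-finite strongly $F$-regular domains by Polstra \cite{Pol}. Luo and Polstra \cite{LP} recently gave effective local versions, which also cover complex singularities of klt type.

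In this paper we prove both statements of \eqref{eq.ELS} on singular rings, with a bounded shift and no correction factor. For the rest of the introduction, $R$ is either the coordinate ring of an affine klt pair $(X,\Delta)$ over an algebraically closed field of characteristic zero, or an $F$-finite strongly $F$-regular domain. The singular locus may have any dimension, and $R$ need not be $\mathbb Q$-Gorenstein.

\begin{theoremA}[Corollary \ref{cor.valuations}]
Let $\nu$ be a nontrivial real Abhyankar valuation centered on $R$. Then there is a number $e$ such that for all real $\lambda,\mu\geq0$ and all integers $l\geq 1$,
\[
 \fa_{\lambda+\mu+e}\subseteq\fa_\lambda\cdot\fa_\mu
 \qquad\text{and}\qquad
 \fa_\lambda^l\subseteq\fa_{l\lambda}\subseteq\fa_{\lambda-e}^{\,l}.
\]
In characteristic zero this holds for every $\nu$ of finite log discrepancy, with $e=C\cdot A_{X,\Delta}(\nu)$ for a constant $C$ depending only on $(X,\Delta)$.
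\end{theoremA}

\begin{theoremB}[Corollary \ref{cor.symbolic}]
There is an integer $C$ such that for every ideal $I\subseteq R$ and all $n_1,\dots,n_l\geq 1$,
\[
 I^{(n_1+\dots+n_l+(l-1)C)}\subseteq I^{(n_1)}\cdots I^{(n_l)}.
\]
In particular $I^{(l(m+C))}\subseteq (I^{(m)})^l$ for all $l,m\geq1$.
\end{theoremB}

Both follow from one statement about filtrations. We call a filtration $\fa_\bullet$ \emph{$c$-bounded} if, for every $n$, its asymptotic multiplier ideal (or test ideal) with exponent $n+c$ lies in $\fa_n$. This is the hypothesis to which subadditivity is applied in the smooth case.

\begin{theoremC}[Theorem \ref{thm.main}]
There is an integer $C$, depending only on $R$ (and $\Delta$), such that for every $c\geq1$ and every $c$-bounded filtration,
\[
 \fa_{m+n+Cc}\subseteq \fa_m\cdot\fa_n\qquad\text{for all } m,n\geq 0.
\]
\end{theoremC}

The conclusion of Theorem C fails for every pair that is not klt and for every $F$-finite domain that is not strongly $F$-regular, see Remark \ref{rem.sharp}.

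By Skoda's theorem, Theorem C reduces to showing that $w(\fa_n)\leq (n+Cc)\,w(\fa_\bullet)$ for all divisorial valuations $w$, where $w(\fa_\bullet)=\lim w(\fa_n)/n$. The Jacobian containments give this unless $w$ is very large on the ideal of the singular locus. For $w$ very large on a prime $\fp$, we expand an element $F$ of the perfection $\Rp$ along $V(\fp)$. The coefficients are recovered from the values on $F$ of $R$-linear maps to the canonical module, at the cost of dividing by a fixed socle element (Section \ref{sec.expansion}). On a klt or $F$-regular ring this division shifts a bounded filtration by a bounded amount (Section \ref{sec.colon}). We then take roughly a square root of the remainder and expand again. The losses form a convergent geometric series, and this is why the error is additive (Section \ref{sec.estimate}). Compare with \cite[Main Theorem 2]{Pol}, which shows that a fixed power $F^{p^{e_0}}$ lies in the ideal generated by the values on $F$ of the maps to $R$, and so loses a factor of $p^{e_0}$.

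In characteristic zero we carry out the division step before reducing modulo $p$. The constants in the remaining steps do not depend on $p$.

\section{Preliminaries}

\begin{setting}\label{setting}
Let $R$ be a Noetherian domain of dimension $d\geq1$, and $X=\Spec R$. We assume that we are in one of the following cases.
\begin{itemize}
\item[$(0)$] $R$ is normal and finitely generated over an algebraically closed field $k$ of characteristic zero, and $\Delta\geq0$ is a $\mathbb Q$-divisor such that $(X,\Delta)$ is klt.
\item[$(p)$] $R$ is $F$-finite and strongly $F$-regular of characteristic $p>0$.
\end{itemize}
In both cases $R$ is excellent, normal and Cohen--Macaulay. It is a quotient of a regular domain $S$, which we take to be a polynomial ring in case $(0)$ and $F$-finite in case $(p)$ \cite[Remark 13.6]{Gab}. We fix an ideal $\omega\subseteq R$ that is a canonical module. In case $(0)$ we take $\omega=H^0(X,K_X)$, where $K_X=\Div(\alpha_0)$ for a rational top form $\alpha_0$ chosen so that $K_X+\Delta\leq0$.
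\end{setting}

A \emph{divisorial valuation} is $w=\ord_G$ for a divisor $G$ over $X$, that is, a prime divisor on a normal projective birational model. For an ideal $\fa$ we let $w(\fa)$ be the least value of $w$ on $\fa$, with $w(0)=\infty$. Log discrepancies are written $A_{X,\Delta}(w)$. The letter $q$ always denotes a power of $p$.

\subsection{Multiplier ideals and test ideals}

For nonzero ideals $\fa,\fb$ and rational $t,s\geq0$ we write $\cJ(\fa^t\fb^s)$ for the multiplier ideal on $(X,\Delta)$ in case $(0)$, and for the test ideal in case $(p)$. The former consists of the $f\in R$ with
\[
 w(f)+A_{X,\Delta}(w)>t\,w(\fa)+s\,w(\fb)
\]
for all divisorial $w$. The latter is generated by the elements $\varphi(f^{1/q})$ with $f\in\fa^{\lceil tq\rceil}\fb^{\lceil sq\rceil}$ and $\varphi\in\Hom_R(R^{1/q},R)$, and one sufficiently large $q$ is enough. We recall the following standard facts, see \cite[Chapter 9]{Laz} and \cite{HY,HT}.

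\begin{lemma}\label{lem.J}
The ideals $\cJ(\fa^t\fb^s)$ commute with localization, and:
\begin{enumerate}[\rm(a)]
\item $\fa\subseteq\cJ(\fa)$.
\item If $t\,w(\fa)+s\,w(\fb)\geq t'w(\fa')+s'w(\fb')$ for all divisorial $w$, then $\cJ(\fa^t\fb^s)\subseteq\cJ(\fa'^{\,t'}\fb'^{\,s'})$.
\item (Skoda) $\cJ(\fa^{j}\fb^s)=\fa\cdot\cJ(\fa^{j-1}\fb^s)$ for every integer $j>d$.
\end{enumerate}
\end{lemma}

No hypothesis on residue fields is needed for (c) in case $(p)$. It follows from the local identity $\fa^{jq}=\fa^{[q]}\fa^{(j-1)q}$ for $q\gg0$. This may be checked after enlarging the residue field, when $\fa$ has a reduction with $d$ generators.

\subsection{Bounded filtrations}

A \emph{filtration} is a decreasing sequence $\fa_\bullet=(\fa_n)_{n\in\mathbb Z}$ of nonzero ideals with $\fa_m\fa_n\subseteq\fa_{m+n}$, and $\fa_n=R$ for $n\leq0$. We set $w(\fa_\bullet)=\inf_{n\geq1} w(\fa_n)/n=\lim w(\fa_n)/n$.

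\begin{definition}
Let $c\geq1$ be an integer. A filtration is \emph{$c$-bounded} if $\cJ(\fa_N^t)\subseteq\fa_n$ whenever $N\geq 1$ and $tN\geq n+c$.
\end{definition}

\begin{lemma}\label{lem.symbolic}
For a nonzero ideal $I$ and a multiplicative set $W\subseteq R\setminus\{0\}$, the filtration $\fa_n=I^nW^{-1}R\cap R$ is $d$-bounded.
\end{lemma}
\begin{proof}
If $tN\geq n+d$, then $W^{-1}\cJ(\fa_N^t)=W^{-1}\cJ(I^{tN})\subseteq I^nW^{-1}R$ by Lemma \ref{lem.J}.
\end{proof}

When $W$ is the complement of the associated primes of $I$, these ideals are the symbolic powers $I^{(n)}$.

Now let $\nu$ be a nontrivial real valuation of the fraction field $K$ of $R$, nonnegative on $R$, with center $\fq$, value group $\Gamma_\nu$ and residue field $\kappa_\nu$. It is \emph{Abhyankar} if the rational rank of $\Gamma_\nu$ and the transcendence degree of $\kappa_\nu/\kappa(\fq)$ add up to $\dim R_\fq$. In case $(0)$ we let $A(\nu)=A_{X,\Delta}(\nu)$, see \cite{JM,Blu}. In case $(p)$ we let
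\[
 A(\nu)=\sup\big\{\nu(F)-\nu(\varphi(F))\ \big|\ q\geq1,\ 0\neq F\in R^{1/q},\ \varphi\in\Hom_R(R^{1/q},R)\big\}.
\]
In both cases $A(\nu)>0$, and $A$ is homogeneous of degree one in $\nu$.

\begin{lemma}\label{lem.valuation}
We have $\nu(\cJ(\fa^t))\geq t\,\nu(\fa)-A(\nu)$. If $\nu$ is Abhyankar, then $A(\nu)<\infty$.
\end{lemma}
\begin{proof}
In case $(0)$ the inequality follows by computing $\cJ(\fa^t)$ on a log resolution $Y$, since $\nu(\Sigma)\leq A_Y(\nu)$ for a reduced simple normal crossing divisor $\Sigma$. Abhyankar valuations are quasi-monomial, so their log discrepancy is finite \cite{ELS03,JM}.

In case $(p)$ the inequality is clear. If $\nu$ is Abhyankar, then $\Gamma_\nu$ and $\kappa_\nu/\kappa(\fq)$ are finitely generated \cite{Abh}. By \cite{Kun},
\[
 [K:K^p]=p^{\dim R_\fq}[\kappa(\fq):\kappa(\fq)^p]=[\Gamma_\nu:p\Gamma_\nu]\,[\kappa_\nu:\kappa_\nu^p].
\]
Thus $K^{1/p}$ has a $\nu$-orthogonal $K$-basis containing $1$. The coefficient of $1$ is a nonzero $K$-linear map $\psi:K^{1/p}\to K$ that does not decrease $\nu$. Neither do its iterates $\psi_q:K^{1/q}\to K$. Let $D_\psi$ be the Weil divisor on $X$ associated to $\psi$ \cite[Section 4]{BS}, and choose $0\neq z\in R$ with $\Div z\geq D_\psi$. A nonzero $\varphi\in\Hom_R(R^{1/q},R)$ has the form $\psi_q(g^{1/q}\cdot{})$ with $g\in K$, and its divisor $\frac{q-1}{p-1}D_\psi+\Div g$ is effective. Hence $z^qg\in R$, and $A(\nu)\leq\nu(z)$.
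\end{proof}

\section{Dividing by a socle element}\label{sec.colon}

Our goal in this section is the following result.

\begin{proposition}\label{prop.colon}
In Setting \ref{setting}, let $\fp$ be a prime, $J$ an ideal, and $u\in R$ an element with $(J:u)=\fp$. Then there are $\sigma\in R\setminus\fp$ and an integer $b_0\geq0$ such that
\[
 \sigma\cdot\big((\fa_{n+b_0c}+J):u\big)\subseteq\fa_n+\fp
\]
for every $c$, every $c$-bounded filtration $\fa_\bullet$ and every $n$.
\end{proposition}

If $\fp=0$ then $J=0$ and we take $\sigma=u$. So suppose $\fp\neq0$. By Krull's intersection theorem we may add a large power $\fp^{N_0}$ to $J$ without changing $(J:u)$, and we do so. Write $\overline R=R/\fp$, $V=\Spec\overline R$, and let $\kappa$ be the fraction field of $\overline R$. We are given
\begin{equation}\label{eq.given}
 g\in\fa_N,\qquad a\in R\setminus\fp,\qquad g\equiv ua\pmod J,
\end{equation}
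and must show that $\sigma a\in\fa_{N-b_0c}+\fp$, with $\sigma$ and $b_0$ independent of $\fa_\bullet,N,g,a$. We will use that for $m\geq1$ and $0\neq g'\in\fa_{N'}$,
\begin{equation}\label{eq.power}
 \cJ(g'^{\,1/m})^m\subseteq\fa_{\lfloor N'/m\rfloor-c}^{\,m}\subseteq\fa_{N'-2mc}.
\end{equation}

\subsection{Positive characteristic}

\begin{proof}[Proof of Proposition \ref{prop.colon} in case $(p)$]
Let $I_q$ be the ideal of those $f\in R_\fp$ such that every $R_\fp$-linear map $R_\fp^{1/q}\to R_\fp$ sends $f^{1/q}$ into $\fp R_\fp$. Since $R_\fp$ is strongly $F$-regular, we can fix $q\geq N_0$ with $I_q\subseteq\fp^{N_0}R_\fp$ \cite{AL}. The functionals $R_\fp^{1/q}\to\kappa$ that lift to $R_\fp$ form a finite dimensional $\kappa$-vector space with common kernel $I_q^{1/q}$. Hence every functional that kills $J^{1/q}$ lifts.

Now $(R/J)^{1/q}$ is an $\overline R$-module, and multiplication by $u^{1/q}$ embeds $\overline R^{1/q}$ in it. Choose a $\kappa$-basis $e_i\in\overline R^{1/q}$ of $\kappa^{1/q}$. Extend the dual basis to functionals on $(R/J)_\fp^{1/q}$, lift them, and clear denominators. We obtain $\sigma_1\notin\fp$ and maps $\varphi_i\in\Hom_R(R^{1/q},R)$ such that \eqref{eq.given} implies
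\[
 \bar\sigma_1\,\bar a^{1/q}=\sum_i e_i\,\overline{\varphi_i(g^{1/q})}\quad\text{in }\overline R^{1/q}.
\]
Raising to the $q$th power gives $\sigma_1^qa\in\cJ(g^{1/q})^q+\fp$, and we conclude by \eqref{eq.power}.
\end{proof}

\subsection{Characteristic zero}

Here we first apply a differential operator to $g$, so that $\bar a$ becomes a leading coefficient along a divisor over $X$. We then use adjunction along that divisor.

\begin{lemma}\label{lem.operator}
Let $E$ be a divisor over $X$ with center $V$, and let $\cO_E'$ be its valuation ring. There are $0\neq g_0\in R$ and an integer $b_1$ with the following property. Given \eqref{eq.given}, there is $g'\in\fa_{N-b_1c}$ such that $g'/g_0$ is a unit of $\cO_E'$ with residue $\bar a$.
\end{lemma}
\begin{proof}
Let $L\supseteq\kappa$ be the residue field of $\cO_E'$. Choose a coefficient field $\kappa\supseteq k$ of the Artinian ring $(R/J)_\fp$, and a $\kappa$-linear functional on this ring sending $u$ to $1$. The resulting $k$-linear map $\mu:R\to\kappa\subseteq L$ is a differential operator of order less than $N_0$, and $\mu(g)=\bar a$ because $\fp u\subseteq J$.

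Let $\fn$ and $\fn'$ be the kernels of $R\otimes_kL\to L$ and $\cO_E'\otimes_kL\to L$. The $L$-linear extension of $\mu$ kills $\fn^{N_0}$. The ring $(R\otimes_kL)_\fn$ is normal, hence analytically irreducible, and the $\fn'$-adic order of the regular local ring $(\cO_E'\otimes_kL)_{\fn'}$ is a divisorial valuation centered at $\fn$. By Izumi's theorem \cite{Ree}, the contraction of $\fn'^{N_1}$ lies in $\fn^{N_0}$ for some $N_1$. So $\mu$ extends to an $L$-linear functional on $(\cO_E'\otimes_kL)/\fn'^{N_1}$. Choose \'etale coordinates on $\cO_E'$ over $k$, with partial derivatives $D_1,\dots,D_d$. By Taylor's formula there is an operator
\[
 \delta=\sum_{|\alpha|<N_1}c_\alpha D^\alpha,\qquad c_\alpha\in\cO_E',
\]
such that $\delta(f)$ has residue $\mu(f)$ for all $f\in R$.

Let $Y_0\to X$ be a log resolution of $(X,\Delta)$, with crepant boundary $\Delta_0$. Choose nonzero $g_1,g_2\in R$ such that $\Div_{Y_0}g_1\geq\Delta_0$ and each $\zeta_i=g_2D_i$ is a regular vector field on $Y_0$. Put $\xi_i=g_1\zeta_i$, a derivation of $R$. If $0\ne f\in R$ and $\Omega$ is a local generator of $\omega_{Y_0}$, then
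\[
 (\zeta_if/f)\,\Omega=d\log f\wedge\iota_{\zeta_i}\Omega
\]
has at most a simple pole along every divisor over $Y_0$. This gives
\[
 w(\xi_if)+A_{X,\Delta}(w)\geq w(f)
\]
for all divisorial $w$. As $(X,\Delta)$ is klt, $\xi_if\in\cJ(f^t)$ for all $t<1$. Hence $\xi_i(\fa_n)\subseteq\fa_{n-2c}$ for all $n$. Finally, choose $g_0$ so that $g_0\delta$ is an $R$-linear combination of compositions of at most $N_1$ of the $\xi_i$. Take $g'=g_0\delta(g)$ and $b_1=2N_1$.
\end{proof}

We also need subadditivity on the possibly singular variety $V$. Fix a transcendence basis $z_1,\dots,z_v\in\overline R$ of $\kappa/k$ and let $dz=dz_1\wedge\dots\wedge dz_v$. For rational $t\geq0$ set
\[
 \fj_t=\{f\in\kappa\mid \ord_P(f\,dz)+1>t\ord_P(\bar a)\text{ for all divisors $P$ over }V\}.
\]
Then $\fj_1=\bar a\,\fj_0$, and $\fj_0$ is a nonzero fractional ideal independent of $a$. The next lemma is the diagonal argument of \cite{DEL}, written for top forms.

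\begin{lemma}\label{lem.subadd}
We have $\fj_{t+t'}\subseteq\fj_t\cdot\fj_{t'}$.
\end{lemma}
\begin{proof}
Let $W$ be an affine variety and $\Gamma$ a $\mathbb Q$-linear combination of principal divisors. Let $M(W,\Gamma)$ be the space of rational top forms $\alpha$ with $\ord_P\alpha+1>\ord_P\Gamma$ for all $P$ over $W$. On a log resolution $\pi: W'\to W$ it equals $H^0(K_{W'}-\lfloor\pi^*\Gamma\rfloor)$.

Suppose $f$ is a regular function and $Z$ is a component of $\{f=0\}$ at whose generic point $W$ is smooth, $f$ is a uniformizer and the equations of $\Gamma$ are units. Choose $W'$ to resolve $\Div f$ as well, and let $Z'$ be the strict transform of $Z$. By relative Kawamata--Viehweg vanishing, the residue map
\[
 H^0(K_{W'}+Z'-\lfloor\pi^*\Gamma\rfloor)\to M(Z,\Gamma|_Z)
\]
is onto. So every element of $M(Z,\Gamma|_Z)$ is the residue of $\alpha/f$ for some $\alpha\in M(W,\Gamma)$.

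Take $W=V\times V$ and $\Gamma=t\Div(\bar a\otimes1)+t'\Div(1\otimes\bar a)$. By the K\"unneth formula, $M(W,\Gamma)=\fj_t\,dz\otimes_k\fj_{t'}\,dz$. Apply the previous paragraph successively to the functions $z_i\otimes1-1\otimes z_i$, each time with the component containing the diagonal. The iterated residue sends $f\,dz\otimes f'dz$ to $\pm ff'dz$, and its image contains $\fj_{t+t'}\,dz$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.colon} in case $(0)$]
Start from the log canonical threshold of $\fp$ at the generic point of $V$ and apply tie breaking \cite[Proposition 8.7.1]{Kol} near that point. This gives an effective $\mathbb Q$-Cartier divisor $D$ on $X$ and a divisor $E$ with center $V$ such that $A_{X,\Delta+D}(E)=0$, while every other divisor whose center contains $V$ has positive log discrepancy. Take $g_0,b_1$ from Lemma \ref{lem.operator}.

Let $\pi:Y\to X$ be a log resolution of $\Delta+D+\Div g_0$ on which $E$ appears. For $t=1/m$, put $s=t\ord_E(g_0)/\ord_E(D)$ and write
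\[
 K_Y+E+B=\pi^*\big(K_X+\Delta+(1-s)D+t\Div g_0\big).
\]
Then $E$ is not a component of $B$. Fix $m$ so large that $s<1$ and every component of $B$ whose image contains $V$ has coefficient less than $1$. Set $B_E=B|_E$. None of these choices depends on the data \eqref{eq.given}. Now let $g'$ be as in Lemma \ref{lem.operator}.

\smallskip
\noindent\emph{Step 1.} We claim that a rational function $f$ on $E$ lies in $\cJ(g'^{\,t})\overline R$ provided that
\begin{equation}\label{eq.onE}
 \ord_G(f)+A_{E,B_E}(G)>t\ord_G(\bar a)\quad\text{for all divisors $G$ over }E.
\end{equation}
Let $\pi':Y'\to X$ be a higher log resolution that also resolves $\Div g'$, let $E'$ be the strict transform of $E$, and write
\[
 K_{Y'}+E'+B'=\pi'^*\big(K_X+\Delta+(1-s)D+t\Div g'\big).
\]
Since $g'/g_0$ restricts to $\bar a$ on $E$, the divisor $K_{E'}+B'|_{E'}$ is the pullback of $K_E+B_E+t\Div\bar a$. So \eqref{eq.onE} implies $f\in H^0(E',-\lfloor B'\rfloor|_{E'})$. Relative Kawamata--Viehweg vanishing gives $H^1(Y',-E'-\lfloor B'\rfloor)=0$, so $f$ lifts to $H^0(Y',-\lfloor B'\rfloor)$. As $(1-s)\pi'^*D$ is effective and contains $E'$, we have
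\[
 H^0(Y',-\lfloor B'\rfloor)\subseteq H^0\big(Y',-\lfloor E'+B'-(1-s)\pi'^*D\rfloor\big)=\cJ(g'^{\,t}).
\]
This proves the claim.

\smallskip
\noindent\emph{Step 2.} We find $0\neq\sigma_1\in\overline R$, independent of $a$, such that every element of $\sigma_1^2\,\fj_t$ satisfies \eqref{eq.onE}. Let $H$ be the reduced sum of the components of $B_E$ that dominate $V$. Their coefficients in $B_E$ are less than $1$. By generic smoothness of the strata of $(E,H)$ over $V$, the map
\[
 dz\wedge{}:\ \Omega_E^{\dim E-v}(\log H)\longrightarrow\omega_E(H)
\]
is surjective over a dense open subset of $V$. Choose $\sigma_1$ which kills its cokernel and satisfies $H+\Div_E\sigma_1\geq B_E$.

Let $G$ be a divisor over $E$. If $\ord_G$ is trivial on $\kappa$, then $A_{E,B_E}(G)>0$, and there is nothing more to check. Otherwise $\ord_G$ restricts on $\kappa$ to $\epsilon\cdot\ord_P$, for a divisor $P$ over $V$ and an integer $\epsilon\geq1$. Near the center of $G$, write $\sigma_1\Omega=dz\wedge\beta$, where $\Omega$ generates $\omega_E(H)$ and $\beta$ has log poles along $H$. Choose $f_P\in\kappa$ of order $\ord_P(dz)+1$ along $P$. Both $dz/f_P$ and $\beta$ have at most log poles along $G$, and hence so does their product. Therefore
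\[
 2\ord_G(\sigma_1)+A_{E,B_E}(G)\geq\ord_G(\sigma_1)+A_{E,H}(G)\geq \epsilon\,(\ord_P(dz)+1).
\]
Adding $\ord_G(f)$ for $f\in\fj_t$, we obtain \eqref{eq.onE} for $\sigma_1^2f$.

\smallskip
To finish, fix $0\neq\sigma_0\in\fj_0\cap\overline R$. By Lemma \ref{lem.subadd} and the two steps,
\[
 \sigma_1^{2m}\sigma_0\,\bar a\in(\sigma_1^2\,\fj_{1/m})^m\subseteq\cJ(g'^{\,1/m})^m\,\overline R .
\]
By \eqref{eq.power} we may take $b_0=b_1+2m$, and for $\sigma$ any lift of $\sigma_1^{2m}\sigma_0$.
\end{proof}

\section{Expansions in the perfection}\label{sec.expansion}

This section uses only the Cohen--Macaulay property. Since we will reduce modulo $p$, we list the finite data on which the constants depend.

\begin{definition}
Let $R=S/I_R$ be a Cohen--Macaulay domain of dimension $d\geq 1$, where $S$ is a regular domain, and let $\omega\subseteq R$ be a canonical ideal. Let $\fp\subseteq R$ be an ideal with preimage $\fP\subseteq S$. A \emph{frame} along $\fp$ consists of an $R$-regular sequence $y=y_1,\dots,y_\ell$ in $\fp$, an $S$-regular sequence $x_1,\dots,x_h$ in $\fP$ with $h=\ell+\height I_R$, derivations $\partial_1,\dots,\partial_h$ of $S$, elements $u\in\omega$ and $\sigma\in S\setminus I_R$, and an integer $r\geq1$, such that
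\[
 \sigma\fp^r\subseteq(y),\qquad\partial_ix_j=\sigma\delta_{ij},\qquad\fp u\subseteq(y)\omega .
\]
\end{definition}

\begin{lemma}\label{lem.frame}
In Setting \ref{setting}, every prime $\fp$ has a frame with $\sigma\notin\fP$ such that Proposition \ref{prop.colon} holds for $J=(y)\omega$ and these $u$ and $\sigma$.
\end{lemma}
\begin{proof}
Take $y$ of length $\height\fp$. Then $\fp$ is a minimal prime of $\omega/(y)\omega$, so $\fp=((y)\omega:u)$ for some $u\in\omega$. By prime avoidance, choose a regular sequence $x_1,\dots,x_h\in\fP$ generating $\fP S_\fP$. The module of differentials of $S$ over $k$, respectively $\mathbb F_p$, is finitely generated and projective, and the $dx_j$ are part of a basis at $\fP$. Clearing denominators gives a frame. We may multiply $\sigma$ and the $\partial_i$ by any element outside $\fP$, so we can make $\sigma$ a multiple of the element provided by Proposition \ref{prop.colon}.
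\end{proof}

The next lemma is a form of the principle that Jacobians annihilate Ext, see \cite{Wan}. We prove it using the operators of \cite{Eis}.

\begin{lemma}\label{lem.projective}
Given a frame, let $T=S/(x_1,\dots,x_h)$, and let $Q$ be a finitely generated $T$-module with $\sigma\Ext^i_S(Q,-)=0$ for $i>h$. Then multiplication by $\sigma^{h+1}$ on $Q$ factors through a finite free $T$-module.
\end{lemma}
\begin{proof}
Let $T_j=S/(x_1,\dots,x_j)$. We show by induction on $j$ that $\sigma^{j+1}$ kills $\Ext^i_{T_j}(Q,-)$ for $i>h-j$. The case $j=h$, applied to the extension class of a free cover of $Q$, proves the lemma.

Let $j\geq1$ and let $(P_\bullet,\mathsf d)$ be a resolution of $Q$ by finite free $T_j$-modules. Lift its matrices to maps of free $T_{j-1}$-modules $\widetilde P_\bullet$, and write $\mathsf d^2=x_j\chi$. Then $\widetilde P_i\oplus\widetilde P_{i-1}$, with differential
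\[
 (a,b)\mapsto(\mathsf da+x_jb,\,-\chi a-\mathsf db),
\]
is a free resolution of $Q$ over $T_{j-1}$, since its projection to $P_\bullet$ has acyclic kernel. The derivation $\partial_j$ descends to $T_{j-1}$. Applying it to matrix entries and setting $\mathsf d'=\partial_j(\mathsf d)$, we get $\mathsf d'\mathsf d+\mathsf d\mathsf d'\equiv\sigma\chi$ modulo $x_j$.

Let $\alpha$ be a cocycle on $P_i$ with values in a $T_j$-module, where $i>h-j$. The last identity shows that $(a,b)\mapsto\alpha(\mathsf d'a)+\sigma\alpha(b)$ is a cocycle on $\widetilde P_{i+1}\oplus\widetilde P_i$. By induction, its product with $\sigma^j$ is a coboundary. Evaluating on the elements $(0,b)$ shows that $\sigma^{j+1}\alpha$ is a coboundary.
\end{proof}

\begin{notation}\label{not.perf}
Suppose that $R$ is $F$-finite of characteristic $p$, and fix a frame along $\fp$. Let $\Rp=\bigcup_qR^{1/q}$. For $0<\varepsilon\in\mathbb Z[1/p]$ put $\fy_\varepsilon=(y_1^\varepsilon,\dots,y_\ell^\varepsilon)\Rp$. For $F\in\Rp$, let $\fc(F)\subseteq\omega$ be generated by the $\psi(F)$, over all $q$ with $F\in R^{1/q}$ and all $\psi\in\Hom_R(R^{1/q},\omega)$. Finally set
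\[
 \fd(F)=\big((\fc(F)+(y)\omega):_Ru\big).
\]
\end{notation}

\begin{proposition}\label{prop.expansion}
Let $0<\varepsilon'\leq\varepsilon\leq1/(2rd)$ lie in $\mathbb Z[1/p]$. Then $\sigma\fp\subseteq\fy_\varepsilon$, and for $F\in\Rp$:
\begin{enumerate}[\rm(a)]
\item $\sigma^{2h+3}F\in\fd(F)\Rp+\fy_\varepsilon$.
\item If $F\in\fy_{\varepsilon'}$, then $\sigma^{2h+3}F\in\fd(F)\,\fy_{\varepsilon'}+\fy_\varepsilon$.
\end{enumerate}
\end{proposition}

For $\fp=0$ this says that a fixed nonzero element multiplies every $F$ into $\fc(F)\Rp$, which is the role played by the Jacobian ideal in \cite{HH02,Tak}.

\begin{proof}
Let $M=R^{1/q}$, where $q\geq r$ is so large that $\varepsilon q$ and $\varepsilon'q$ are integers and $F\in M$. In (b) we also require $F\in(y^{\varepsilon'})M$. For $z\in\fp$ we have
\[
 (\sigma z)^q\in(y)^{\lfloor q/r\rfloor}\subseteq(y_1^{\varepsilon q},\dots,y_\ell^{\varepsilon q}),
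\]
since $\lfloor q/r\rfloor\geq q/(2r)\geq\ell\varepsilon q$. Thus $\sigma\fp M\subseteq(y^\varepsilon)M$.

The $R$-module $M$ is maximal Cohen--Macaulay, so it has projective dimension $\height I_R$ over $S$. As $y^\varepsilon$ is a regular sequence on $M$, the module $M/(y^\varepsilon)M$ has projective dimension at most $h$. It maps onto
\[
 Q_\varepsilon=M/\big((y^\varepsilon)M+\fp M\big)
\]
with kernel killed by $\sigma$. Hence Lemma \ref{lem.projective} applies to $Q_\varepsilon$, and likewise to $Q_{\varepsilon'}$. Writing $s=\sigma^{h+1}$, we obtain $e_i\in Q_\varepsilon$ and $R$-linear maps $\lambda_i:Q_\varepsilon\to R/\fp$ with $sz=\sum\lambda_i(z)e_i$ for all $z\in Q_\varepsilon$.

We have $\Ext^i_R(M,\omega)=0$ for $i>0$. By induction on $j$, the same holds with $\omega/(y_1,\dots,y_j)\omega$ in place of $\omega$, and so $\Hom_R(M,\omega)\to\Hom_R(M,\omega/(y)\omega)$ is onto. In particular the composition
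\[
 M\longrightarrow Q_\varepsilon\xrightarrow{\ \lambda_i\ }R/\fp\xrightarrow{\ \cdot u\ }\omega/(y)\omega
\]
lifts to $\omega$. Therefore $\lambda_i(\overline F)$ lies in the image of $\fd(F)$, where $\overline F\in Q_\varepsilon$ is the class of $F$. So $s\overline F\in\fd(F)Q_\varepsilon$, and multiplying by $s\sigma$ gives (a).

For (b), let $\pi:Q_\varepsilon\to Q_{\varepsilon'}$ be the projection. By Lemma \ref{lem.projective} there is a map $\iota:Q_{\varepsilon'}\to Q_\varepsilon$ with $\pi\iota=s$. The endomorphism $s-\iota\pi$ sends $Q_\varepsilon$ into $\ker\pi$ and acts as $s$ on $\ker\pi$. Applying it to $s\overline F\in\fd(F)Q_\varepsilon$ gives $s^2\overline F\in\fd(F)\ker\pi$. Since $\ker\pi$ is the image of $(y^{\varepsilon'})M$, multiplying by $\sigma$ gives (b).
\end{proof}

\section{A uniform valuative estimate}\label{sec.estimate}

\subsection{Iterating the expansion}

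We continue with Notation \ref{not.perf}. For a filtration $\fa_\bullet$ and a real number $t$, set
\[
 \ta_t=\{F\in\Rp\mid F^q\in\fa_{\lceil tq\rceil}\text{ for all }q\gg0\}.
\]
These are ideals of $\Rp$, decreasing in $t$, and $\fa_j\subseteq\ta_j$. If $F\in\ta_t$, then $F^\gamma\in\ta_{\gamma t}$ for $0<\gamma\in\mathbb Z[1/p]$. A divisorial valuation $w$ extends uniquely to $\Rp$. It is at least $t\,w(\fa_\bullet)$ on $\ta_t$, and for $t\geq0$ this is its infimum.

\begin{proposition}\label{prop.iteration}
With Notation \ref{not.perf}, let $\fa_\bullet$ be a filtration, and let $b,n\geq1$ be integers such that
\begin{equation}\label{eq.hyp}
 \sigma\,\fd(F)\subseteq\fa_j+\fp\quad\text{for all }1\leq j\leq n\text{ and all }F\in\ta_{j+b}.
\end{equation}
Let $w$ be a divisorial valuation and put $\theta=(2h+5)\,w(\sigma)+(b+1)\,w(\fa_\bullet)$. If $w(\fp)>20rd^2\theta$, then
\[
 w(\fa_n)\leq n\,w(\fa_\bullet)+\theta .
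\]
\end{proposition}
\begin{proof}
Write $\hat w=w(\fa_\bullet)$ and $\eta=w(\fp)/(10rd^2)$, so that $\eta>2\theta$. Choose elements of $\mathbb Z[1/p]$ with
\[
 \varepsilon\in\Big[\frac1{3rd},\frac1{2rd}\Big],\qquad
 \varepsilon'\in\Big[\frac1{10rd^2},\frac1{9rd^2}\Big],\qquad
 \gamma=\frac{\lfloor p/2\rfloor}{p}\in\Big[\frac13,\frac12\Big].
\]
Then $w\geq\eta$ on $\fy_{\varepsilon'}$. Moreover, if $F'\in\fy_\varepsilon$, then $F'^{\,\gamma}\in(\fy_{\varepsilon/p})^{\gamma p}\subseteq\fy_{\varepsilon'}$ by the pigeonhole principle, since $\varepsilon'\leq\varepsilon\gamma/d$.

Let $t\leq n+b$, let $F\in\ta_t$, and put $j=\lfloor t\rfloor-b$. The containment in \eqref{eq.hyp} is trivial for $j\leq0$. Combining it with Proposition \ref{prop.expansion}, we can write
\begin{equation}\label{eq.step}
 \sigma^{2h+5}F=G+F',\qquad G\in\fa_j\Rp,\qquad F'\in\fy_\varepsilon ,
\end{equation}
where $G\in\fa_j\fy_{\varepsilon'}$ if $F\in\fy_{\varepsilon'}$. Notice that $F'\in\ta_j\subseteq\ta_{t-b-1}$, because $F$ and $G$ lie in $\ta_j$.

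We first claim that
\begin{equation}\label{eq.schwarz}
 w(F)\geq t\hat w+\eta-\theta\quad\text{for all }t\leq n+b\text{ and }F\in\ta_t\cap\fy_{\varepsilon'}.
\end{equation}
Set $F_0=F$ and $t_0=t$. Given $F_i\in\ta_{t_i}\cap\fy_{\varepsilon'}$ with $t_i\leq n+b$, write $\sigma^{2h+5}F_i=G_i+F_i'$ as in \eqref{eq.step}, and set
\[
 F_{i+1}=(F_i')^\gamma,\qquad t_{i+1}=\gamma(t_i-b-1).
\]
Again $F_{i+1}\in\ta_{t_{i+1}}\cap\fy_{\varepsilon'}$ and $t_{i+1}\leq n+b$. Let $\rho_i=w(F_i)-t_i\hat w\in[0,\infty]$. We have
\[
 w(G_i)\geq(t_i-b-1)\hat w+\eta,\qquad w(F_i')=(t_i-b-1)\hat w+\rho_{i+1}/\gamma ,
\]
and hence
\[
 \rho_i+\theta\geq\min\{\eta,\,2\rho_{i+1}\}.
\]
The $t_i$ converge to a negative number, so $\rho_i\geq w(F_i)\geq\eta$ for $i\gg0$. Since $2(\eta-\theta)\geq\eta$, descending induction gives $\rho_i\geq\eta-\theta$ for all $i$. This proves \eqref{eq.schwarz}.

Now apply \eqref{eq.step} to an arbitrary $F\in\ta_{n+b}$. The remainder $F'$ lies in $\ta_n\cap\fy_{\varepsilon'}$, so \eqref{eq.schwarz} yields
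\[
 (2h+5)\,w(\sigma)+w(F)\geq\min\{w(\fa_n),\ n\hat w+\eta-\theta\}.
\]
The infimum of the left side over $F$ is at most $n\hat w+\theta$, which is less than $n\hat w+\eta-\theta$. Thus $w(\fa_n)\leq n\hat w+\theta$.
\end{proof}

\subsection{The estimate near a prime}

We now return to Setting \ref{setting}.

\begin{proposition}\label{prop.local}
For each prime $\fp$ there are $\sigma\in R\setminus\fp$ and $L_\fp\geq1$ with the following property. Let $\fa_\bullet$ be $c$-bounded, let $w$ be divisorial, and put $\Theta=L_\fp\big(w(\sigma)+c\,w(\fa_\bullet)\big)$. If $w(\fp)>\Theta$, then $w(\fa_n)\leq n\,w(\fa_\bullet)+\Theta$ for all $n\geq1$.
\end{proposition}
\begin{proof}
Take a frame and $b_0$ as in Lemma \ref{lem.frame}. Set $b=(b_0+1)c$ and $L_\fp=20rd^2(2h+b_0+5)$. Then $\Theta\geq20rd^2\theta$, with $\theta$ as in Proposition \ref{prop.iteration}.

In case $(p)$, let $j\geq1$ and $F\in\ta_{j+b}$. Since $\omega\subseteq R$, for large $q$ we have
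\[
 \fc(F)\subseteq\cJ\big(\fa_{(j+b)q}^{1/q}\big)\subseteq\fa_{j+b_0c}.
\]
So Proposition \ref{prop.colon} gives \eqref{eq.hyp}, and we apply Proposition \ref{prop.iteration}.

In case $(0)$, fix $\fa_\bullet$, $w$, $n$ and an integer $M\geq n+b$. Let $Y\to X$ be a log resolution of $\Delta$ and of $\fa_1,\dots,\fa_M,\fa_{M!}$ on which $w$ is a prime divisor. Write $\fa_j\cO_Y=\cO_Y(-Z_j)$ and $Z=Z_{M!}/M!$. Then $Z_j\geq jZ$ for $1\leq j\leq M$. Put $K_Y=\Div_Y(\alpha_0)$. Since klt singularities are rational, $\omega=H^0(Y,K_Y)$. Since $K_X+\Delta\leq0$, we also have
\begin{equation}\label{eq.module}
 H^0\big(Y,K_Y-\lfloor(j+c)Z\rfloor\big)\subseteq\cJ\big(\fa_{M!}^{(j+c)/M!}\big)\subseteq\fa_j\qquad(1\leq j\leq M).
\end{equation}

Spread out $S$, $R$, $\omega$, $\fp$, the frame, the ideals $\fa_1,\dots,\fa_M$, and $Y$ with the above divisors, over a finitely generated subring of $k$. Reduce at a general closed point and denote the reductions by a subscript $\circ$. Only finitely many modules and maps are involved, so by generic freeness (see \cite[Chapter 2]{HH99}) we may assume the following.
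\begin{itemize}
\item $R_\circ$ is a normal Cohen--Macaulay domain over a finite field, $Y_\circ$ is smooth, $\omega_\circ=H^0(Y_\circ,K_{Y_\circ})$ is the canonical module, and the frame reduces to a frame.
\item The containment of the outer terms of \eqref{eq.module} persists for $j\leq M$, and so does $\sigma\big((\fa_{j+b_0c}+(y)\omega):u\big)\subseteq\fa_j+\fp$ for $j\leq n$.
\item The filtration $\fb_\bullet$ generated by $(\fa_1)_\circ,\dots,(\fa_M)_\circ$ has $\fb_j=(\fa_j)_\circ$ for $j\leq M$.
\item The valuation $w_\circ$ takes the same values as $w$ on $\sigma$, $\fp$ and $\fa_1,\dots,\fa_M$.
\end{itemize}

We check \eqref{eq.hyp} for $\fb_\bullet$. Let $1\leq j\leq n$ and let $F=f^{1/q}\in\widetilde\fb_{j+b}$ be nonzero. Then $\Div_{Y_\circ}f\geq q(j+b)Z_\circ$. By duality, each $R_\circ$-linear map $R_\circ^{1/q}\to\omega_\circ$ sends $F$ to the image of $f\alpha$ under the iterated Cartier operator, for some $\alpha\in\omega_\circ$. This operator is an $\cO_{Y_\circ}$-linear map $\omega_{Y_\circ}^{1/q}\to\omega_{Y_\circ}$, so
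\[
 \fc(F)\subseteq H^0\big(Y_\circ,K_{Y_\circ}-\lfloor(j+b)Z_\circ\rfloor\big)\subseteq\fb_{j+b_0c}.
\]
Now \eqref{eq.hyp} follows from the reduced colon containment.

The integers $h,r,d,b$ are unchanged by reduction, and $w_\circ(\fb_\bullet)=\min_{1\leq j\leq M}w(\fa_j)/j$ tends to $w(\fa_\bullet)$ as $M\to\infty$. So the strict inequality required by Proposition \ref{prop.iteration} holds for $\fb_\bullet$ when $M$ is large. Letting $M\to\infty$ in its conclusion finishes the proof.
\end{proof}

\subsection{The estimate for all valuations}

\begin{theorem}\label{thm.valuative}
In Setting \ref{setting} there is an integer $C_0$ such that
\[
 n\,w(\fa_\bullet)\leq w(\fa_n)\leq(n+C_0c)\,w(\fa_\bullet)
\]
for every $c$, every $c$-bounded filtration, every divisorial valuation $w$ and every $n\geq1$.
\end{theorem}
\begin{proof}
Write $\rho=c\,w(\fa_\bullet)$. We show by Noetherian induction that each ideal $\fq$ admits a constant $C_\fq\geq0$ such that, for all $c$, $\fa_\bullet$, $w$ and $n$,
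\[
 w(\fq)>C_\fq\,\rho\quad\Longrightarrow\quad w(\fa_n)\leq n\,w(\fa_\bullet)+C_\fq\,\rho .
\]
The theorem is the case $\fq=0$.

For $\fq=R$ the assertion is vacuous. If $\fq$ is proper and not prime, it contains a product $\fq_1\fq_2$ of strictly larger ideals. Then $w(\fq)\leq w(\fq_1)+w(\fq_2)$, and $C_\fq=C_{\fq_1}+C_{\fq_2}$ works.

If $\fq=\fp$ is prime, take $\sigma$ and $L_\fp$ from Proposition \ref{prop.local}. Let $C'$ be the constant for $\fp+(\sigma)$ and set $C_\fp=L_\fp(C'+1)$. Suppose $w(\fp)>C_\fp\,\rho$. If $w(\sigma)>C'\rho$, then $w(\fp+(\sigma))>C'\rho$ and we use the inductive hypothesis. Otherwise $L_\fp(w(\sigma)+\rho)\leq C_\fp\,\rho$, and we use Proposition \ref{prop.local}.
\end{proof}

\section{Applications to valuation ideals and symbolic powers}

Theorem \ref{thm.valuative} is a statement about integral closures. Skoda's theorem turns it into a containment of ideals, provided we apply it to a term of the filtration whose index is about $m/d$.

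\begin{theorem}\label{thm.main}
In Setting \ref{setting} there is an integer $C$ such that $\fa_{m+n+Cc}\subseteq\fa_m\fa_n$ for every $c$, every $c$-bounded filtration and all $m,n\geq0$.
\end{theorem}
\begin{proof}
We may assume $1\leq m\leq n$. With $C_0$ as in Theorem \ref{thm.valuative}, set
\[
 \beta=C_0c,\qquad j=\lceil m/d\rceil,\qquad N=m+n+2d+2d\beta+c,\qquad s=1-\frac{2d(j+\beta)}N .
\]
Since $dj<m+d$, we have $s>0$. For every divisorial $w$,
\[
 (1-s)\,w(\fa_N)\geq2d(j+\beta)\,w(\fa_\bullet)\geq2d\,w(\fa_j).
\]
Hence Lemma \ref{lem.J} gives
\[
 \fa_N\subseteq\cJ(\fa_j^{2d}\fa_N^s)=\fa_j^d\cdot\cJ(\fa_j^d\fa_N^s)\subseteq\fa_m\cdot\cJ\big(\fa_{jN}^{(dj+sN)/(jN)}\big).
\]
Now $dj+sN=N-dj-2d\beta\geq n+c$, so the last factor lies in $\fa_n$. Thus $C=2dC_0+2d+1$ works.
\end{proof}

\begin{corollary}\label{cor.valuations}
In Setting \ref{setting}, let $\nu$ be a nontrivial real valuation, nonnegative on $R$, with $A(\nu)<\infty$. For instance, $\nu$ may be Abhyankar. Let $\fa_\lambda=\{f\in R\mid\nu(f)\geq\lambda\}$ and $e=(C+2)A(\nu)$. Then for all real $\lambda,\mu\geq0$ and all integers $l\geq1$,
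\[
 \fa_{\lambda+\mu+e}\subseteq\fa_\lambda\fa_\mu\qquad\text{and}\qquad\fa_\lambda^l\subseteq\fa_{l\lambda}\subseteq\fa_{\lambda-e}^{\,l}.
\]
\end{corollary}
\begin{proof}
Rescale $\nu$ so that $A(\nu)=1$. By Lemma \ref{lem.valuation} the filtration $(\fa_n)_{n\in\mathbb Z}$ is $1$-bounded, so
\[
 \fa_{\lambda+\mu+e}\subseteq\fa_{\lceil\lambda\rceil+\lceil\mu\rceil+C}\subseteq\fa_\lambda\fa_\mu .
\]
The last containment of the statement is trivial for $\lambda\leq e$. For $\lambda>e$, induction on $l$ gives $\fa_{l(\lambda-e)+(l-1)e}\subseteq\fa_{\lambda-e}^{\,l}$, which is stronger.
\end{proof}

\begin{corollary}\label{cor.symbolic}
In Setting \ref{setting}, for every ideal $I$ and all $n_1,\dots,n_l\geq1$,
\[
 I^{(n_1+\dots+n_l+(l-1)Cd)}\subseteq I^{(n_1)}\cdots I^{(n_l)}.
\]
\end{corollary}
\begin{proof}
We may assume $I\neq0$. Apply Lemma \ref{lem.symbolic}, Theorem \ref{thm.main} and induction on $l$.
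\end{proof}

Since Lemma \ref{lem.symbolic} allows any multiplicative set, the same constant works for symbolic powers defined using only the minimal primes of $I$.

\begin{remark}[Sharpness]\label{rem.sharp}
Suppose that $(X,\Delta)$ is a normal affine pair that is not klt, or that $R$ is an $F$-finite domain that is not strongly $F$-regular. Let $\fb\subsetneq R$ be the multiplier ideal of the pair, respectively the test ideal of $R$. The filtration with $\fa_n=\fb$ for all $n\geq1$ is $1$-bounded, but $\fb\not\subseteq\fb^2$. Hence the conclusion of Theorem \ref{thm.main} characterizes klt and strongly $F$-regular singularities.

Also, the shift in Corollary \ref{cor.symbolic} cannot be bounded in terms of $d$. In the toric surface $k[x,y,z]/(xy-z^r)$, the prime $P=(x,z)$ satisfies $x\in P^{(r)}\setminus P^2$, so the shift is at least $r-1$.
\end{remark}

\section{Further open questions}

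\subsection{Worse singularities}
The filtration in Remark \ref{rem.sharp} comes neither from a valuation nor from symbolic powers, so it leaves the following open.

\begin{question}
Do the containments of Theorems A and B hold on log canonical or normal $F$-pure singularities, or even on all normal varieties, if $e$ may depend arbitrarily on $\nu$?
\end{question}

\subsection{Mixed characteristic}
It is natural to replace $\Rp$ by the absolute integral closure, or by a perfectoid big Cohen--Macaulay algebra.

\begin{question}
Does Theorem C hold for BCM-regular rings of mixed characteristic, with the test ideals of \cite{BMP}?
\end{question}

\subsection{Effective constants}
Our constant comes from a Noetherian induction and is not explicit.

\begin{question}
For a local ring, can $C$ be bounded in terms of the dimension and the $F$-signature or normalized volume, in the spirit of \cite{LP}?
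\end{question}

\begin{thebibliography}{ELS03}

\bibitem[Abh56]{Abh} S.~Abhyankar, \emph{On the valuations centered in a local domain}, Amer. J. Math. \textbf{78} (1956).

\bibitem[AL03]{AL} I.~M. Aberbach and G.~J. Leuschke, \emph{The $F$-signature and strong $F$-regularity}, Math. Res. Lett. \textbf{10} (2003).

\bibitem[BMP+]{BMP} B.~Bhatt, L.~Ma, Zs.~Patakfalvi, K.~Schwede, K.~Tucker, J.~Waldron and J.~Witaszek, \emph{Test ideals in mixed characteristic: a unified theory up to perturbation}, with an appendix by R.~Datta, arXiv:2401.00615.

\bibitem[BS13]{BS} M.~Blickle and K.~Schwede, \emph{$p^{-1}$-linear maps in algebra and geometry}, in Commutative Algebra, Springer, 2013.

\bibitem[Blu18]{Blu} H.~Blum, \emph{Existence of valuations with smallest normalized volume}, Compos. Math. \textbf{154} (2018).

\bibitem[CRS20]{CRS} J.~Carvajal-Rojas and D.~Smolkin, \emph{The uniform symbolic topology property for diagonally $F$-regular algebras}, J. Algebra \textbf{548} (2020).

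\bibitem[Dat20]{Dat} R.~Datta, \emph{Uniform approximation of Abhyankar valuation ideals in function fields of prime characteristic}, Trans. Amer. Math. Soc. \textbf{373} (2020).

\bibitem[DEL00]{DEL} J.-P. Demailly, L.~Ein and R.~Lazarsfeld, \emph{A subadditivity property of multiplier ideals}, Michigan Math. J. \textbf{48} (2000).

\bibitem[ELS01]{ELS01} L.~Ein, R.~Lazarsfeld and K.~E. Smith, \emph{Uniform bounds and symbolic powers on smooth varieties}, Invent. Math. \textbf{144} (2001).

\bibitem[ELS03]{ELS03} L.~Ein, R.~Lazarsfeld and K.~E. Smith, \emph{Uniform approximation of Abhyankar valuation ideals in smooth function fields}, Amer. J. Math. \textbf{125} (2003).

\bibitem[Eis80]{Eis} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980).

\bibitem[Gab04]{Gab} O.~Gabber, \emph{Notes on some $t$-structures}, in Geometric Aspects of Dwork Theory, de Gruyter, 2004.

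\bibitem[HT04]{HT} N.~Hara and S.~Takagi, \emph{On a generalization of test ideals}, Nagoya Math. J. \textbf{175} (2004).

\bibitem[HY03]{HY} N.~Hara and K.~Yoshida, \emph{A generalization of tight closure and multiplier ideals}, Trans. Amer. Math. Soc. \textbf{355} (2003).

\bibitem[HH99]{HH99} M.~Hochster and C.~Huneke, \emph{Tight closure in equal characteristic zero}, manuscript, 1999.

\bibitem[HH02]{HH02} M.~Hochster and C.~Huneke, \emph{Comparison of symbolic and ordinary powers of ideals}, Invent. Math. \textbf{147} (2002).

\bibitem[HKV09]{HKV} C.~Huneke, D.~Katz and J.~Validashti, \emph{Uniform equivalence of symbolic and adic topologies}, Illinois J. Math. \textbf{53} (2009).

\bibitem[Joh14]{Joh} M.~R. Johnson, \emph{Containing symbolic powers in regular rings}, Comm. Algebra \textbf{42} (2014).

\bibitem[JM12]{JM} M.~Jonsson and M.~Musta\c t\u a, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012).

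\bibitem[Kol07]{Kol} J.~Koll\'ar, \emph{Kodaira's canonical bundle formula and adjunction}, in Flips for 3-folds and 4-folds, Oxford Univ. Press, 2007.

\bibitem[Kun76]{Kun} E.~Kunz, \emph{On Noetherian rings of characteristic $p$}, Amer. J. Math. \textbf{98} (1976).

\bibitem[Laz04]{Laz} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Springer, 2004.

\bibitem[LP26]{LP} H.~Luo and T.~Polstra, \emph{Uniform bounds of $F$-signature and effective ideal containments}, arXiv:2611.25974.

\bibitem[MS18]{MS} L.~Ma and K.~Schwede, \emph{Perfectoid multiplier/test ideals in regular rings and bounds on symbolic powers}, Invent. Math. \textbf{214} (2018).

\bibitem[Mur22]{Mur} T.~Murayama, \emph{Uniform bounds on symbolic powers in regular rings via closure theory}, arXiv:2205.01153.

\bibitem[Pol24]{Pol} T.~Polstra, \emph{Strong $F$-regularity and the uniform symbolic topology property}, arXiv:2411.01480.

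\bibitem[Ree89]{Ree} D.~Rees, \emph{Izumi's theorem}, in Commutative Algebra (Berkeley, 1987), Springer, 1989.

\bibitem[Tak06]{Tak} S.~Takagi, \emph{Formulas for multiplier ideals on singular varieties}, Amer. J. Math. \textbf{128} (2006).

\bibitem[TW04]{TW} S.~Takagi and K.~Watanabe, \emph{When does the subadditivity theorem for multiplier ideals hold?}, Trans. Amer. Math. Soc. \textbf{356} (2004).

\bibitem[Wan94]{Wan} H.-J. Wang, \emph{On the Fitting ideals in free resolutions}, Michigan Math. J. \textbf{41} (1994).

\end{thebibliography}
\end{document}
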